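\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\SE}{{\mathcal{E}}}
\newcommand{\SW}{{\mathcal{W}}}
\newcommand{\SY}{{\mathcal{S}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\NS}{{\mathbb{S}}}
\newcommand{\Op}{{\mathcal{O}p}}
\newcommand{\std}{{\operatorname{std}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\Diff}{{\operatorname{Diff}}}
\newcommand{\inte}{{\operatorname{int}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Unique fillings and rigidity for Engel and Goursat structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

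\begin{abstract}
We prove that the $4$-ball is the only manifold on which an Engel structure without conjugate points can fill the standard $3$-sphere. In dimension $n\geq 5$ no hypothesis is needed: the standard sphere has exactly one Goursat filling. We deduce that the relative $h$-principle fails for Goursat structures in these dimensions, and we construct a Goursat ball that embeds in no closed Goursat manifold.
\end{abstract}

\maketitle

\section{About this paper}

A $2$-plane field $\SD=\SD_2$ on an $n$-manifold is a \emph{Goursat structure} if $\SD_{j+1}=[\SD_j,\SD_j]$ has rank $j+1$ for $j=2,\dots,n-1$. These are the contact structures when $n=3$ and the Engel structures when $n=4$. The basic example is the Cartan distribution
\[ \SD_\std=\bigcap_{j=0}^{n-3}\ker(dy_j-y_{j+1}dx) \]
on the jet space $J^{n-2}(\R,\R)=\R^n$.

Contact Topology has a flexible side, the overtwisted structures \cite{El89}, and a rigid side, the tight ones \cite{El92}. The flexible side of Engel Topology is well developed. Engel structures exist on all parallelizable $4$-manifolds \cite{Vo} and in all formal classes \cite{CPPP}, and there are $h$-principles for loose \cite{CPP} and for overtwisted \cite{PV} structures. The theorem of del Pino and Vogel \cite{PV}, which is our starting point, holds relative to a closed subset. It implies that an Engel germ along a sphere imposes only homotopical restrictions on the manifolds that it bounds.

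Much less is known about rigidity. Bryant and Hsu \cite{BH} found rigid curves in Engel manifolds. Montgomery \cite{Mo} and Adachi \cite{Ad} classified Engel structures in situations where the characteristic foliation is controlled in advance, and Montgomery and Zhitomirskii \cite{MZ} proved a Gray theorem for Goursat deformations that fix a canonical foliation. Among other distributions, those of maximal growth and rank at least $3$ are flexible \cite{MA}, while certain submanifolds of fat distributions are rigid \cite{FPZ}. We know of no earlier result in which the behavior of an Engel or Goursat structure along the boundary determines the manifold, as happens in Gromov's recognition theorem for symplectic $\R^4$ \cite{Gr}.

We prove such results in all dimensions $n\geq4$. In dimension $4$ they hold for Engel structures that twist by less than a projective turn along their characteristic leaves. In higher dimensions they hold unconditionally, so the theory of overtwisted Goursat structures ends with the Engel case.

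\subsection{Outline of the paper}

All objects are smooth. The symbol $\Op(A)$ stands for an unspecified small open set containing $A$.

\subsubsection*{Fillings and conjugate points}

Let $Q=[-1,1]^n\subset(\R^n,\SD_\std)$. A \emph{filling} is a compact connected Goursat manifold $(M,\SD)$ with corners, together with an isomorphism between a neighborhood of $\partial M$ in $M$ and a neighborhood of $\partial Q$ in $Q$. Nothing is assumed about the topology of $M$, and $\SD$ may have points at which it is not locally isomorphic to $\SD_\std$.

Along a leaf of its characteristic foliation $\SW$, an Engel structure turns monotonically in a projective line. This is recorded by the development map. We call the structure \emph{disconjugate}, or without conjugate points, if all its development maps are injective. The standard structure is disconjugate and overtwisted structures are not (Example~\ref{ex:disconjugate}).

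Most of our arguments only involve the corank $2$ distribution $\SD_{n-2}$. It is an \emph{Engel system}, that is, locally the preimage of an Engel structure under a submersion. Fillings by Engel systems are defined in the same way as above.

\subsubsection*{Statement of the main results}

\begin{theorem}\label{thm:engel}
Let $(M,\SD)$ be a disconjugate filling of dimension $4$. Then every leaf of $\SW$ is a segment joining the faces $\{y_2=-1\}$ and $\{y_2=1\}$, the manifold $M$ is diffeomorphic to $Q$, and $(M,\SD)$ embeds into $(\R^4,\SD_\std)$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $n\geq5$.
\begin{itemize}
\item[(i)] Every filling by an Engel system is isomorphic to $Q$ with its standard Engel system.
\item[(ii)] For every Goursat filling $(M,\SD)$, the given identification near the boundary extends, in exactly one way, to an isomorphism $(M,\SD)\to(Q,\SD_\std)$.
\end{itemize}
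\end{theorem}

Part (i) has no counterpart for contact structures, whose preimages in dimension $4$ are the even-contact structures and satisfy the $h$-principle \cite{McD}. The same method restricts the local models that can occur in closed manifolds.

\begin{theorem}\label{thm:ball}
For every $n\geq5$ there is a Goursat $n$-ball $\Delta$ that embeds into no closed Goursat $n$-manifold. In fact, its Engel system does not embed into any closed $n$-manifold with an Engel system.
\end{theorem}

By \cite[Theorem 1.1]{PV}, every Engel ball extends to every closed parallelizable $4$-manifold. Theorem~\ref{thm:ball} shows that the analogue of that result is false for $n\geq5$, \emph{whichever} local model is declared to be the overtwisted disc.

The first consequence is a recognition theorem for jet spaces.

\begin{corollary}\label{cor:infinity}
Let $n\geq4$. Suppose that the connected Goursat manifold $(M,\SD)$ is obtained from $(\R^n,\SD_\std)$ by replacing a compact domain with a compact manifold. If $n=4$, suppose also that $\SD$ is disconjugate. Then there is an isomorphism $(M,\SD)\to(\R^n,\SD_\std)$ which is the identity outside a compact set.
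\end{corollary}

In dimension $4$, disconjugate structures detect smooth topology that overtwisted ones do not. The next statement applies to homotopy balls, and also to the connected sum of $Q$ with $\NS^1\times\NS^3$ and $\NS^2\times\NS^2$.

\begin{corollary}\label{cor:smooth}
Let $N$ be a compact connected spin $4$-manifold with boundary $\NS^3$, Euler characteristic $1$, and signature $0$. Then $N$ underlies an overtwisted filling. It underlies a disconjugate filling if and only if it is diffeomorphic to the ball.
\end{corollary}

For $n\geq 5$ the relative $h$-principle fails both for existence and for classification. We write $\Diff_\partial(Q)$ for the group of diffeomorphisms of $Q$ that are the identity near the boundary, and we use the $C^\infty$-topology.

\begin{corollary}\label{cor:germ}
Let $n\geq5$. There is an immersion $\iota:\Op(\NS^{n-1})\to\R^n$, regularly homotopic to the inclusion, such that the germ $\iota^*\SD_\std$ bounds no compact Goursat manifold on its inner side.
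\end{corollary}

\begin{corollary}\label{cor:spaces}
Consider the map $\varphi\mapsto\varphi_*\SD_\std$ on $\Diff_\partial(Q)$.
\begin{itemize}
\item[(i)] For $n\geq5$ it is a homeomorphism onto the space of all Goursat structures on $Q$ that are standard near the boundary.
\item[(ii)] For $n=4$ it is injective on all homotopy groups, as a map into the space of disconjugate Engel structures on $Q$ that are standard near the boundary.
\end{itemize}
\end{corollary}

The formal counterpart of these spaces is $\Omega^n\SO(n)$. By \cite{Ce}, the path components in (i) correspond to the group $\Theta_{n+1}$ of homotopy spheres \cite{KM}. For $n=5$ there is a single component, so one of the two classes in $\pi_5(\SO(5))$ is not realized. For $n=6$ there are $28$ components, and they are all formally homotopic because $\pi_6(\SO(6))=0$. For $n=4$, the classes of infinite order found by Watanabe \cite{Wa} survive in (ii), although the homotopy groups of $\Omega^4\SO(4)$ are finite.

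Lastly, we obtain an analogue of Kato's theorem on spherical shells in complex manifolds \cite{Ka}.

\begin{corollary}\label{cor:shell}
Let $M$ be a closed connected Goursat manifold of dimension $n\geq5$. If some germ of Goursat embedding $\Op(\partial Q)\to M$ does not extend to a Goursat embedding of $Q$, then $M$ is diffeomorphic to $\NS^1\times\NS^{n-1}$ or to the non-orientable linear $\NS^{n-1}$-bundle over $\NS^1$.
\end{corollary}

\subsubsection*{The method and its limits}

An Engel system has a characteristic foliation $\SW$ of codimension $3$. The task is to show that the compact leaves present near $\partial M$ sweep out all of $M$. For general foliations of this codimension that is false \cite{Wi,Th}. Our key observation (Section~\ref{sec:time}) is that, when the structure twists little, a leaf in the sweep passes at most twice through each chart of a fixed finite cover. The leaves then have bounded size and cannot degenerate. In dimension $4$ the twisting is bounded by hypothesis (Section~\ref{sec:four}). For $n\geq5$ the leaves are discs with connected boundary, and the maximum principle bounds it for us (Section~\ref{sec:five}).

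The sweep is modelled on the continuity principle of complex analysis and on filling by discs \cite{Gr,EH}, but it uses no analysis. Section~\ref{sec:time} adapts two classical ideas: boundaries of past sets in Lorentzian geometry are graphs \cite{Pe}, and limits of compact leaves in codimension one are compact \cite{Hae}. Theorem~\ref{thm:engel} resembles the characterization of the $3$-ball in \cite{EH}, and the case $n=4$ of Corollary~\ref{cor:infinity} resembles the rigidity of planes without conjugate points \cite{GG}.

Disconjugacy is not preserved by Engel homotopies, so we make no claim about the homotopy classification of Engel structures. For $n\geq5$ we do not decide whether every closed parallelizable manifold carries a Goursat structure, or whether formally homotopic Goursat structures on a closed manifold are homotopic.

\section{Definitions and standard results}

We write $(x,y,z,w,t)$, with $t\in\R^{n-4}$, for the coordinates $(x,y_0,y_1,y_2,\dots)$. The space $\R^3$ carries the contact structure $\xi=\ker(dy-zdx)$, framed by
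\[ X=\partial_x+z\partial_y,\qquad Z=\partial_z. \]
For $\lambda>0$, the \textbf{dilation} $x\mapsto\lambda x$, $y_j\mapsto\lambda^{n-1-j}y_j$ preserves $\SD_\std$. So do the translations in $x$ and the maps that add to $(y_j)_j$ the jet of a polynomial in $x$.

\subsection{Engel systems}

\begin{definition}
An \textbf{Engel system} on a manifold $M$ of dimension $n\geq4$ is a distribution $\SY$ of corank $2$ such that $\SE=[\SY,\SY]$ has corank $1$ and $[\SE,\SE]=TM$.
\end{definition}

Every Engel system is locally isomorphic to
\[ \SY_\std=\ker(dy-zdx)\cap\ker(dz-wdx). \]
This is Engel's normal form, and we recall the reason. If $\SE=\ker(\alpha)$, then $d\alpha|_\SE$ is non-zero and vanishes on the hyperplane $\SY$. It therefore has rank $2$, and its kernel $\SW$ lies in $\SY$. By Darboux's theorem there are coordinates in which $\SE=\ker(dy-zdx)$ and $\SY=\SE\cap\ker(dz-wdx)$ for some function $w$. Since $[\SY,\SY]=\SE$, the form $dw$ does not vanish on $\SW$, so $w$ can be used as a coordinate.

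The distribution $\SW=\langle\partial_w,\partial_t\rangle$ is the \textbf{characteristic foliation}. Leaves and plaques always refer to it.

\begin{definition}
A \textbf{Darboux box} is an open set identified with the cube $((-2,2)^n,\SY_\std)$ by a chart that extends to a neighborhood of the closed cube. Its \textbf{core} is the subset $\{|x|,|y|,|z|<\varepsilon\}$, where $\varepsilon=1/100$.
\end{definition}

By the symmetries above, each point lies in the core of arbitrarily small Darboux boxes.

\subsection{Contact projections and the development map}\label{ssec:projections}

A \textbf{contact projection} is a submersion $g=(g_1,g_2,g_3)$ from an open subset of $M$ to $\R^3$ with $\SE=dg^{-1}(\xi)$. Then $\ker(dg)=\SW$, and $dg(\SY)$ is a line in $\xi$. The \textbf{slope} of $g$ is the function $\theta_g$ with values in $\R/\pi\Z$ given by
\[ dg(\SY)=\langle\cos(\theta_g)X+\sin(\theta_g)Z\rangle. \]
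The standard projection $(x,y,z)$ has slope $\arctan(w)$. The normal form gives the following facts.
\begin{itemize}
\item Two contact projections differ locally by a contactomorphism. Hence a germ of contact projection has a unique continuation along each path in a leaf, and it extends to a neighborhood of any compact disc embedded in the leaf.
\item The restriction of $\theta_g$ to a leaf has no critical points. On a path-connected subset of a leaf, the slopes of two contact projections differ by a projective transformation of $\R/\pi\Z$.
\item Where $\theta_g\neq\pi/2$, the map $(g,\tan\theta_g)$ is a submersion to $\R^4$, and $\SY$ is the preimage of the standard Engel structure.
\end{itemize}
For $a\in\R$ we will use the contactomorphism
\[ \Phi_a(x,y,z)=\big(z-ax,\ xz-\tfrac a2x^2-y,\ x\big). \]
The differential of its first component vanishes on $X+aZ$. Consequently,
\begin{equation}\label{e:legendre}
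\theta_{\Phi_a\circ g}=\pi/2\quad\Longleftrightarrow\quad\theta_g=\arctan(a).
\end{equation}

Continuing a contact projection along a leaf and taking its slope defines the \textbf{development map}, from the universal cover of the leaf to $\R/\pi\Z$ \cite{BH,Mo}.

\begin{definition}
An Engel structure is \textbf{disconjugate} if the development map of every leaf is injective.
\end{definition}

For a single segment, injectivity of the development map is the condition under which Bryant and Hsu \cite{BH} prove rigidity.

\begin{example}\label{ex:disconjugate}
The structure $\SD_\std$ on $\R^4$ is disconjugate. So is the structure that it induces on the quotient $\NS^1\times\NS^3$ of $\R^4\setminus\{0\}$ by a dilation. Both members of a bi-Engel structure \cite{KV} are disconjugate, since along each leaf they turn in opposite directions and never meet. An overtwisted disc is not, since the Engel-Lutz twist adds a full turn along some leaves \cite[Section 4.2]{PV}.
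\end{example}

\subsection{Cartan prolongation}

The \textbf{prolongation} of a plane field is the circle bundle of its lines. It carries a tautological plane field, whose value at a line $\ell$ is the preimage of $\ell$. Let $P^j$ be the result of prolonging $P^0=(\R^3,\xi)$ a total of $j$ times. The Goursat manifold $P^{n-3}$ is connected and non-compact, and it contains $(\R^n,\SD_\std)$ as an open subset. Every germ of Goursat structure in dimension $n$ is isomorphic to the germ of $P^{n-3}$ at some point \cite[Theorem 1]{MZ}.

\begin{lemma}\label{lem:lift}
Let $\SD$ be a Goursat structure and $g:U\to\R^3$ a contact projection for $\SD_{n-2}$. Then $g$ has a unique lift to a local isomorphism $\widehat g:(U,\SD)\to P^{n-3}$.
\end{lemma}

\begin{proof}
The component of $\widehat g(p)$ in $P^{j+1}$ must be the image of $\SD_{n-2-j}(p)$ under the differential of the component in $P^j$. This gives uniqueness by induction, so existence is a local question. We may thus assume that $U\subset P^{n-3}$ and that $g$ is the bundle projection followed by a contactomorphism. The prolongation of this contactomorphism is the required lift.
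\end{proof}

\section{Contact immersions with a time function}\label{sec:time}

A contact immersion is injective near each point, but in general on no neighborhood of a definite size. We show that there is such a size when the first component increases along a fixed cone of Legendrian directions. No bound on derivatives is involved.

\subsection{Uniform local injectivity}

\begin{lemma}\label{lem:key}
Let $O$ be an open subset of $N=(-2,2)^3$ and let $g:(O,\xi)\to(\R^3,\xi)$ be a contact immersion satisfying:
\begin{itemize}
\item[(a)] $Xg_1>|Zg_1|$,
\item[(b)] for every $p\in O$, the set $\{g_1\leq g_1(p)\}\subset O$ is closed in $N$.
\end{itemize}
Then $g$ is injective on $O\cap(-\varepsilon,\varepsilon)^3$.
\end{lemma}

\begin{proof}
Call a curve $s\mapsto(s,\varphi(s),\varphi'(s))$ in $N$ \emph{timelike} if $|\varphi''|\leq1$. Its velocity is $X+\varphi''Z$. We need two facts about such curves.
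\begin{itemize}
\item[(T1)] A timelike curve that ends in $O$ lies in $O$, and $g_1$ is strictly increasing along it.
\item[(T2)] If $a,a'\in[-1,1]$, $a'-a\geq1/2$, and $|b|,|b'|<2\varepsilon$, then there is a timelike curve from $(a,b,0)$ to $(a',b',0)$.
\end{itemize}
For (T1), follow the curve backwards. By (a), $g_1$ decreases as long as we are in $O$, and by (b) we cannot then leave $O$. For (T2), take $\varphi=b+(b'-b)(3\tau^2-2\tau^3)$ with $\tau=(s-a)/(a'-a)$, so that $|\varphi''|\leq24|b'-b|<1$.

Consider the vector field
\[ E=Z-\frac{Zg_1}{Xg_1}X \]
on $O$. It spans $\xi\cap\ker(dg_1)$. Since $\xi\cap\ker(dx)=\langle\partial_z\rangle$ and $g$ is a contact immersion,
\begin{equation}\label{e:E}
\ker(dg_1)\cap\ker(dg_2)=\langle E\rangle,\qquad Eg_3\neq0.
\end{equation}

Let $p_1,p_2\in O\cap(-\varepsilon,\varepsilon)^3$ have the same image, and put $c=g_1(p_i)$. We have $dz(E)=1$, $|dx(E)|<1$, and $|dy(E)|\leq|z|$. The trajectory of $\pm E$ from $p_i$ towards the plane $\{z=0\}$ therefore stays in $\{g_1=c\}\cap[-2\varepsilon,2\varepsilon]^3$, which is a compact subset of $O$ by (b). It reaches the plane at a point
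\[ p_i'=(a_i,b_i,0),\qquad|a_i|,|b_i|<2\varepsilon. \]
By Equation~\eqref{e:E}, both $g_1$ and $g_2$ take the same value at $p_1'$ and $p_2'$.

We claim that for each $|b|<2\varepsilon$ the segment $\gamma_b(s)=(s,b,0)$, $s\in[-1,1]$, meets $\{g_1=c\}$ exactly once. By (T2), there are timelike curves from $\gamma_b(-1)$ to $p_1'$ and from $p_1'$ to $\gamma_b(1)$. By (T1), the point $\gamma_b(-1)$ lies in $\{g_1<c\}$, and $\gamma_b(1)$ does not lie in $\{g_1\leq c\}$. Since $\gamma_b$ is itself timelike, (T1) and (b) show that the preimage of $\{g_1\leq c\}$ is an interval $[-1,\sigma(b)]$ with $\sigma(b)<1$, on which $g_1$ is strictly increasing. As $\{g_1<c\}$ is open, the value at $\sigma(b)$ is $c$. This proves the claim.

Along $\{z=0\}$ we have $\partial_xg_1=Xg_1>0$, so $\sigma$ is smooth by the implicit function theorem. The curve $b\mapsto(\sigma(b),b,0)$ lies in $\{g_1=c\}$ and contains $p_1'$ and $p_2'$. It is nowhere tangent to $E$, because $dz(E)=1$. By Equation~\eqref{e:E}, $g_2$ is strictly monotone along it, and hence $p_1'=p_2'$. Thus $p_1$ and $p_2$ lie on one trajectory of $E$. Since $g_3$ is strictly monotone along this trajectory, $p_1=p_2$.
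\end{proof}

\subsection{A bound on the size of the leaves}

\begin{proposition}\label{prop:bound}
Let $M_0$ be a Riemannian manifold with an Engel system and let $K_0\subset M_0$ be compact. Let $U\subset M_0$ be an open union of leaves and $g:U\to\R^3$ a contact projection satisfying:
\begin{itemize}
\item[(a)] $\theta_g\neq\pi/2$ everywhere,
\item[(b)] for every $p\in U$, the set $\{g_1\leq g_1(p)\}\subset U$ is closed in $M_0$.
\end{itemize}
Then there is a constant $C$ such that, for all $q\in\R^3$, the set $g^{-1}(q)\cap K_0$ is covered by at most $C$ plaques, each contained in $g^{-1}(q)$ and of intrinsic diameter at most $C$.
\end{proposition}

\begin{proof}
Cover $K_0$ by the cores of finitely many Darboux boxes in $M_0$. It is enough to show that a fibre of $g$ meets each core in at most two plaques.

In a box, $U$ has the form $O\times(-2,2)^{n-3}$ and $g$ descends to a contact immersion of $O$. Condition (a) says that $dg_1(X+wZ)\neq0$ for all $|w|<2$, so $|Xg_1|>|Zg_1|$. Hence $O$ is the disjoint union of the open sets $O^\pm=\{\pm Xg_1>0\}$, and each of them inherits condition (b). Lemma~\ref{lem:key} applies to $O^+$. It applies to $O^-$ after the contactomorphism $(x,y,z)\mapsto(-x,y,-z)$, which reverses $X$ and $Z$.
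\end{proof}

\section{Disconjugate Engel fillings}\label{sec:four}

Write $Q=B\times[-1,1]$ with $B=[-1,1]^3$. The foliation $\SW$ is transverse to the \emph{bottom} $B\times\{-1\}$ and to the \emph{top} $B\times\{1\}$, and it is tangent to the other faces.

\begin{proof}[Proof of Theorem~\ref{thm:engel}]
For $q\in B$, let $L_q$ be the leaf of $M$ starting at $(q,-1)$. Let $G$ be the set of those $q$ for which $L_q$ is a segment ending on the top. Then $G$ is open in $B$ and contains a neighborhood of $\partial B$. The segments $(L_q)_{q\in G}$ are pairwise disjoint and vary smoothly, so $e(L_q)=q$ defines a contact projection $e$ on their union. The restriction of $\theta_e$ to $L_q$ is the development map. Being injective, it takes the value $-\pi/4$ only at the bottom.

Suppose that $G\neq B$. Let $q_0$ minimize $x+z$ on the compact set $B\setminus G\subset\inte(B)$, and let $c$ be the minimum. Put
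\[ M_0=\inte(M),\qquad U=M_0\cap\bigcup_{(x+z)(q)<c}L_q,\qquad g=\Phi_{-1}\circ e, \]
and let $K_0$ be the complement of a standard open collar of $\partial M$. Condition (a) of Proposition~\ref{prop:bound} holds by Equation~\eqref{e:legendre}. Condition (b) holds because $g_1=(x+z)\circ e$ and the union of the $L_q$ over a compact subset of $G$ is compact.

Each $L_q$ meets the collar in at most two straight segments, since every leaf of the collar reaches $\partial M$. Proposition~\ref{prop:bound} therefore bounds the length of $L_q$ uniformly for $(x+z)(q)<c$. The point $q_0$ is a limit of such points $q$. By continuous dependence on initial conditions, $L_{q_0}$ reaches the top. This contradiction shows that $G=B$.

The map sending $q$ to the endpoint of $L_q$ is an embedding $B\to B$ that is the identity near $\partial B$, so it is onto. The union of the $L_q$ is thus open and compact, and it equals $M$. Parametrizing the leaves with constant speed gives a diffeomorphism $Q\to M$.

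Finally, $\theta_e$ lifts to a function $M\to[-\pi/4,3\pi/4)$ that increases along the leaves. By compactness, $\theta_e$ misses $\arctan(a)\in\R/\pi\Z$ for some $a$. For $g'=\Phi_a\circ e$, the map $(g',\tan\theta_{g'})$ is then an Engel embedding into $(\R^4,\SD_\std)$.
\end{proof}

\section{Rigidity in dimension at least five}\label{sec:five}

\subsection{Setup}

Let $n\geq5$ and $m=n-3\geq2$. We write points of $\R^3\times\R^m$ as $(q,\eta)$, and $Q=B\times D$ with $D=[-1,1]^m$. The \textbf{cup} $H$ is the union of all closed faces of $Q$ except $\{x=1\}$. Let $H_\delta$ be its open $\delta$-neighborhood in the maximum norm. Each non-empty slice $H_\delta\cap(\{q\}\times\R^m)$ is the $\delta$-neighborhood of $D$ or of $\partial D$. In particular, it is connected and it is not contained in $\{q\}\times D$.

Let $(M,\SY)$ be an $n$-manifold without boundary with an Engel system. We assume that a neighborhood of $\overline{H_\delta}$ in $(\R^n,\SY_\std)$ is identified with an open subset of $M$, for some $0<\delta<1/10$.

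\begin{definition}
A \textbf{spanning disc} at $q\in B$ is the image $L$ of an embedding $j$ of $D$ into a leaf of $M$, with $j(\eta)=(q,\eta)$ near $\partial D$.
\end{definition}

The frontier of $L$ in its leaf is $\partial L=\{q\}\times\partial D$. Therefore:
\begin{itemize}
\item[($*$)] A connected subset of a leaf that meets $L$ and misses $\partial L$ is contained in $L$.
\end{itemize}
In particular, there is at most one spanning disc at $q$. We denote it by $L_q$.

\begin{lemma}\label{lem:disc}
Suppose that $L_q$ exists.
\begin{itemize}
\item[(i)] The standard projection extends from $\Op(\partial L_q)$ to a contact projection $g$ on $\Op(L_q)$, and $\theta_g\in[-\pi/4,\pi/4]$ on $L_q$.
\item[(ii)] There is a diffeomorphism $(g,r):\Op(L_q)\to\Op(\{q\}\times D)$ that is the identity near $\partial L_q$. For $q'\in B$ close to $q$, the preimage of $\{q'\}\times D$ is a spanning disc at $q'$.
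\end{itemize}
\end{lemma}

\begin{proof}
Continue the standard projection over $L_q$, starting from one boundary point. Since $\partial D$ is connected, the result $g$ is standard near all of $\partial L_q$. For the same reason, $\theta_g|_{L_q}$ has a real-valued lift that equals $\arctan(w)$ near $\partial L_q$. This lift has no critical points, so it attains its extrema on the boundary. This proves (i).

Part (ii) is Reeb stability. Let $r$ be an extension of $j^{-1}$ to $\Op(L_q)$ that equals $\eta$ near $\partial L_q$. Then $(g,r)$ is injective on the compact set $L_q$ and has invertible differential there.
\end{proof}

Part (i) is what fails in dimension $4$. There $\partial D$ is disconnected, and the development map is free to make additional turns between the two ends of a leaf.

\subsection{The continuity principle}

\begin{proposition}\label{prop:continuity}
Assume that
\begin{itemize}
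\item[(a)] all spanning discs lie in one compact set $K\subset M$, and
\item[(b)] no spanning disc contains a point $(q',\eta)\in H_\delta$ with $\eta\notin D$.
\end{itemize}
Then there is a spanning disc at every $q\in B$, and these discs are pairwise disjoint.
\end{proposition}

\begin{proof}
If $L_q$ met the slice of $H_\delta$ over some $q'\neq q$, it would contain this slice by ($*$), contrary to (b). On the other hand, ($*$) shows that $L_q$ contains $H_\delta\cap(\{q\}\times\inte(D))$. Hence
\begin{equation}\label{e:collar}
L_q\cap H_\delta=H_\delta\cap(\{q\}\times D).
\end{equation}
In particular, $L_q$ misses $\partial L_{q'}$ whenever $q\neq q'$. If the two discs met, ($*$) would give $\partial L_q\subset L_{q'}$, which is impossible. So they are disjoint.

Let $G\subset B$ be the set of points that have a spanning disc. It is open in $B$ by Lemma~\ref{lem:disc}, and it contains all the faces of $B$ other than $\{x=1\}$. Suppose that $G\neq B$. Let $q_0$ minimize $x$ on $B\setminus G$, and let $c\in(-1,1]$ be the minimum. We will construct a spanning disc at $q_0$.

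\emph{The discs over $\{x<c\}$ have bounded diameter.} Fix a complete Riemannian metric on $M$ and put
\[ M_0=M\setminus H,\qquad K_0=K\setminus H_\delta,\qquad U=M_0\cap\bigcup_{x(q)<c}L_q. \]
A point of $U$ is an interior point of some $L_q$ with $q\in\inte(B)$. By Lemma~\ref{lem:disc} and disjointness, $U$ is open and $g(L_q)=q$ defines a contact projection on $U$ with $\theta_g\neq\pi/2$. By ($*$), $U$ is a union of leaves of $M_0$. For $c'<c$, the union of the $L_q$ with $x(q)\leq c'$ is compact, again by Lemma~\ref{lem:disc}. Thus Proposition~\ref{prop:bound} applies.

Together with Equation~\eqref{e:collar}, it shows that each $L_q$ with $x(q)<c$ is covered by a bounded number of connected open subsets of bounded intrinsic diameter. Since $L_q$ is connected, its intrinsic diameter is at most a constant $R$ independent of $q$.

\emph{The discs converge to a disc.} Let $\Lambda$ be the leaf containing $S=\{q_0\}\times\partial D$. The points of $\Lambda$ at leafwise distance at most $R$ from $S$ form a compact set. Choose a relatively compact open neighborhood $\Lambda'\subset\Lambda$ of this set. It is an embedded submanifold of $M$, so it has a tubular neighborhood $r:T\to\Lambda'$ with fibres transverse to $\SW$. We arrange that, over a neighborhood $S'\subset\Lambda'$ of $S$, the set $T$ lies in $H_\delta$ and $r(q,\eta)=(q_0,\eta)$.

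Choose $q_i\to q_0$ in $B$ with $x(q_i)<c$. We claim that $L_{q_i}\subset T$ for large $i$. Otherwise, for infinitely many $i$ there is a leafwise path of length at most $R$ from $\partial L_{q_i}$ to $M\setminus T$. By the Arzel\`a-Ascoli theorem a subsequence converges uniformly. In foliation charts one sees that the limit is again a leafwise path. It has length at most $R$ and joins $S$ to $M\setminus T$, contrary to the choice of $\Lambda'$.

Fix such an $i$ and let $j$ parametrize $L_{q_i}$. The map $r\circ j:D\to\Lambda$ is an immersion and equals $\eta\mapsto(q_0,\eta)$ near $\partial D$. By Equation~\eqref{e:collar}, the preimage of $S$ is $\partial D$, and each point of $S'$ has at most one preimage. Hence $r\circ j$ restricts to a proper local diffeomorphism from $\inte(D)$ to a component of $\Lambda\setminus S$. This is a covering with one sheet. So $r\circ j$ is an embedding and $q_0\in G$, a contradiction.
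\end{proof}

\subsection{Uniqueness of fillings}\label{ssec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(M,\SY)$ be a filling by an Engel system. The manifold $\widehat M=M\cup(\R^n\setminus\inte(Q))$ contains $H_\delta$ for small $\delta$. Its subset $\widehat M\setminus M$ is the union of the sets $\{q\}\times(\R^m\setminus D)$ for $q\in B$ and $\{q\}\times\R^m$ for $q\notin B$. Each of them is connected, misses the boundaries of all spanning discs, and has non-compact closure. By ($*$), no spanning disc meets them. Both assumptions of Proposition~\ref{prop:continuity} therefore hold, with $K=M$.

By Lemma~\ref{lem:disc}, the union of the discs $(L_q)_{q\in B}$ is compact and open in $M$, so it equals $M$. We obtain a contact projection $g:M\to B$ that is standard near the boundary and satisfies
\begin{equation}\label{e:max}
\theta_g\in[-\pi/4,\pi/4].
\end{equation}
The map $\pi=(g,\tan\theta_g):M\to\R^4$ is a submersion, and $\SY$ is the preimage of the standard Engel structure. Lift $\partial_x$ through $\pi$ to a vector field that equals $\partial_x$ near $\partial M$. Each of its trajectories runs from the face $\{x=-1\}$ to the face $\{x=1\}$ in time $2$. Its flow defines a diffeomorphism $Q\to M$ that commutes with the projections to $\R^4$. This proves (i).

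Now let $\SY=\SD_{n-2}$ for a Goursat filling. The lift $\widehat g:M\to P^{n-3}$ from Lemma~\ref{lem:lift} is a local isomorphism, and near $\partial M$ it is the given identification. The set $\widehat g(M)\setminus Q$ is open and closed in $P^{n-3}\setminus Q$. The latter is connected and has non-compact closure, so $\widehat g(M)\subset Q$. Hence $\widehat g$ restricts to a proper local diffeomorphism $\inte(M)\to\inte(Q)$. Since $Q$ is simply connected, $\widehat g$ is an isomorphism onto $Q$.

Any other isomorphism extending the identification covers a contact projection that agrees with $g$ near $\partial M$. Every leaf meets $\partial M$, so this projection is $g$. By Lemma~\ref{lem:lift} the isomorphism is $\widehat g$.
\end{proof}

\subsection{A ball with no closed extension}\label{ssec:ball}

We first push one face of the cube $Q'=[-1/2,1/2]^n$ through the opposite face. Choose a function $\rho(q,t)\geq0$, with compact support in $(-1/2,1/2)^{n-1}$, such that $\rho(0)=2$. Choose a non-decreasing function $\chi(w)$ that is $0$ for $w\leq-3/4$ and $1$ for $w\geq-5/8$. Define
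\begin{equation}\label{e:finger}
\iota(q,w,t)=\begin{cases}\big(q,\,w+\chi(w)\rho(q,t),\,t\big)&\text{if }w<0,\\ (q,w,t)&\text{if }w\geq0.\end{cases}
\end{equation}
This is an immersion of $\Op(\R^n\setminus\inte(Q'))$ into $\R^n$, and it is the identity outside $[-3/4,3/4]^n$. The standard projection is a contact projection for $\iota^*\SY_\std$. Along the leafwise arc
\[ \gamma=\{q=0,\ t=0,\ -1\leq w\leq-5/8\} \]
the tangent of its slope increases from $-1$ to $11/8$. By unique continuation and Lemma~\ref{lem:disc}(i), the arc $\gamma$ cannot lie in a spanning disc at $0$.

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
We replace $w$ by $\theta=\arctan(w)$ and allow $\theta$ to take all real values. On this larger copy of $\R^n$, the plane field spanned by $\partial_{t_{n-4}}$ and
\[ \cos(\theta)X+\sin(\theta)Z+t_1\partial_\theta+\sum_{i=1}^{n-5}t_{i+1}\partial_{t_i} \]
is a Goursat structure. Its Engel system is $\langle\partial_t,\partial_\theta,\cos(\theta)X+\sin(\theta)Z\rangle$, which extends $\SY_\std$. We extend $\iota$ by the identity.

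Let $\Delta$ be the cube $[-2,2]^n$ in the coordinates $(q,\theta,t)$, from which we remove the set
\[ (-1/2,\infty)\times(-1/2,1/2)^{n-1}, \]
written in the coordinates $(x,y,z,w,t)$. Thus $\Delta$ is a cube with a pit dug into one face, and hence a ball. We give it the pullback under $\iota$ of the Goursat structure above. The argument below only uses a compact subset of $\inte(\Delta)$, so the corners may be rounded.

Suppose that the Engel system of $\Delta$ embeds into a closed manifold $(M,\SY)$. Then $M$ contains $H_\delta$ with its standard Engel system. For $q'\in[-3/2,3/2]^3$, consider the set
\[ A_{q'}=\{q'\}\times\big(\{|\theta|\leq\pi/2,\ |t_i|\leq3/2\}\setminus D\big)\subset\inte(\Delta). \]
It is a connected subset of a leaf, and it misses the boundaries of all spanning discs. The slope of the standard projection maps $A_{q'}$ onto $\R/\pi\Z$, so the same is true for any contact projection defined near $A_{q'}$. By Lemma~\ref{lem:disc}(i), no spanning disc contains $A_{q'}$. By ($*$), none meets it.

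Proposition~\ref{prop:continuity} therefore applies with $K=M$ and provides a spanning disc $L_0$. The arc $\gamma$ starts on $\partial L_0$, enters $L_0$, and does not return to $\partial L_0$. By ($*$) it lies in $L_0$, which we saw is impossible.
\end{proof}

\section{Proofs of the corollaries}

\subsection{Proof of Corollary~\ref{cor:infinity}}

After a dilation, $M$ is the union of $\R^n\setminus\inte(Q)$ and a filling. For $n\geq5$ we apply Theorem~\ref{thm:main}.

Let $n=4$. By Theorem~\ref{thm:engel}, every leaf of $M$ runs from $w=-\infty$ to $w=+\infty$. The standard projection on $\{w\leq-1\}$ therefore extends to a contact projection $e:M\to\R^3$. On $\{w\geq1\}$ it has the form $e(q,w)=k(q)$, where $k$ is a contactomorphism supported in $B$.

Lift $\theta_e$ to the real-valued function that equals $\arctan(w)$ for $w\leq-1$. Along the leaf through $(q,1)$ it increases from $-\pi/2$ to a limit $\Theta(q)$. Disconjugacy gives $\Theta(q)\in(-\pi/2,\pi/2]$. For $w\geq1$, the function $\theta_e$ is the angle of the line spanned by $dk(w^{-1}X+Z)$. It follows that $\Theta$ is continuous and that
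\[ dk(Z)=\mu\big(\cos(\Theta)X+\sin(\Theta)Z\big) \]
for a continuous, nowhere vanishing function $\mu$. Outside $B$ we have $\mu=1$, so $\mu>0$ and $\partial_zk_1=\mu\cos(\Theta)\geq0$.

Since $k_1=x$ for large $|z|$, we conclude that $k_1=x$ everywhere and that $\Theta\equiv\pi/2$. Then $\partial_zk_2=0$, so $k_2=y$, and the contact condition gives $k_3=z$. Hence $(e,\tan\theta_e)$ is the required isomorphism. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:smooth}}

The last assertion follows from Theorem~\ref{thm:engel}. Being spin with non-empty boundary, $N$ is parallelizable. Along $\partial N$, a framing of $N$ differs from the Engel framing of $Q$ by an element of $\pi_3(\SO(4))$. Up to sign, this element has Euler number $\chi(N)-1=0$ and Pontryagin number $3\sigma(N)=0$, so it is trivial. The standard germ thus extends to a formal Engel structure on $N$, which we homotope in a ball so that it contains an overtwisted disc. By \cite[Theorem 1.1]{PV}, a formal Engel structure that is Engel near the boundary of a connected manifold and contains an overtwisted disc is homotopic to an Engel structure, relative to the boundary and to the disc. \hfill$\Box$

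\subsection{Proof of Corollary~\ref{cor:germ}}

Take the immersion $\iota$ from Equation~\eqref{e:finger}, near a sphere obtained by rounding the corners of $\partial Q'$. Scaling $\rho$ to zero is a regular homotopy to the inclusion. Suppose that the germ bounds a compact Goursat manifold $M'$ on its inner side. We may take $M'$ connected. Gluing it to the part of $Q$ outside the sphere, with the structure $\iota^*\SD_\std$, we obtain a filling that contains $\gamma$. By unique continuation, the projection $g$ of Subsection~\ref{ssec:unique} is the standard one near $\gamma$. This contradicts Equation~\eqref{e:max}. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:spaces}}

For $n\geq5$ the map is continuous, and it is bijective by Theorem~\ref{thm:main}(ii). We check that the isomorphism $\psi:(Q,\SD)\to(Q,\SD_\std)$ depends continuously on $\SD$. The Cauchy characteristic line field of $\SD_3$ does, and $\psi$ maps it to $\langle\partial_{y_{n-2}}\rangle$. The components $\psi_1,\dots,\psi_{n-1}$ are therefore obtained by following this line field to the transverse face $\{y_{n-2}=-1\}$. The last component is determined by the equation $d\psi_{n-1}=\psi_n\,d\psi_1$ on $\SD$. Both operations are continuous, which proves (i).

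For (ii), let $\mathcal P$ be the group of diffeomorphisms of $Q$ that fix pointwise all faces other than the top. Restriction to the top is a fibration over the group of diffeomorphisms of the $3$-ball relative to its boundary, which is contractible \cite{Hat}. So the inclusion $\Diff_\partial(Q)\to\mathcal P$ is a weak homotopy equivalence.

By Theorem~\ref{thm:engel}, parametrizing the leaves of a disconjugate structure $\SD$ with constant Euclidean speed defines an element $\Psi_\SD\in\mathcal P$, continuously in $\SD$. If $\SD=\varphi_*\SD_\std$, then $\varphi^{-1}\circ\Psi_\SD$ preserves each segment $\{q\}\times[-1,1]$. The elements of $\mathcal P$ with this property form a convex set. Hence $\varphi\mapsto\Psi_{\varphi_*\SD_\std}$ is homotopic to the inclusion, and (ii) follows. \hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:shell}}

If the image of $\partial Q$ separates $M$, its inner side is a filling, and the embedding extends by Theorem~\ref{thm:main}. Otherwise, cut $M$ along this sphere and cap its outer side with a copy of $Q$. The result is a filling, so it is isomorphic to $Q$ relative to the boundary. The cap becomes a Goursat embedding $\varphi:Q\to\inte(Q)$, and
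\[ M\cong\big(Q\setminus\inte(\varphi(Q))\big)\big/\big(p\sim\varphi(p),\ p\in\partial Q\big). \]
By the disc theorem, $\varphi$ is isotopic within $\inte(Q)$ to a homothety, possibly composed with a reflection. Isotopy extension identifies $M$ with one of the two linear $\NS^{n-1}$-bundles over the circle. \hfill$\Box$

\end{document}
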